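\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,left=3.2cm,right=3.2cm,top=3.6cm,bottom=3.6cm]{geometry}
\usepackage{hyperref}

\title{Commutators in the group of finite automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\simple}{\mathcal{S}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\cl}{\mathrm{cl}}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Step}{Step}
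\newtheorem{Theorem-intro}{Theorem}
\newtheorem{Corollary-intro}[Theorem-intro]{Corollary}

\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Question}[Theorem]{Question}

\begin{document}

\begin{abstract}
Let $\F$ be the group of all finite-state automorphisms of a regular rooted tree. We show that every product of commutators in $\F$ is a single commutator, and more precisely a product of two conjugates of the adding machine. Similarly, every product of elements of finite order is a product of two such elements. We deduce that every word has finite width in $\F$.

The main step is a rigidity theorem: every homogeneous quasimorphism of $\F$ is a linear function of an index that counts composition factors of finite groups attached to an automaton. The index is computable, so one can decide whether a given automaton is a commutator.
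\end{abstract}

\maketitle

\section{Introduction}

\subsection{The commutator width of the group of finite automata}

Let $X=\{0,\ldots,d-1\}$ with $d\geq 2$, and view the set $X^*$ of finite words as a rooted tree. The automorphisms of $X^*$ computed by invertible Mealy automata with finitely many states form a countable group $\F$, the \textbf{group of finite automata}. It has been studied since the sixties \cite{CG}, and by definition it contains every automaton group over $X$; see \cite{GNS} for a survey. Questions about the generation of $\F$ are as old as the subject. Makarov showed that $\F$ is generated by elements of infinite order \cite{Makarov}, and Lavrenyuk showed that it has a minimal generating set \cite{Lavrenyuk}, which solved a problem of Cs\'ak\'any and G\'ecseg.

We are concerned with bounded generation. The \textbf{commutator width} of a group $G$ is the supremum, over $g\in[G,G]$, of the least number $\cl(g)$ of commutators with product $g$. It is equal to one for non-abelian symmetric groups \cite{Ore} and for non-abelian finite simple groups \cite{LOST}. It is also equal to one for the full group $\Aut(X^*)$, in which every element of the commutator subgroup is a product of two level-transitive automorphisms \cite[Theorem 5 and its proof]{DGN}. Answering a question of Fink \cite{Fink}, Bartholdi--Groth--Lysenok showed that the first Grigorchuk group has commutator width two \cite{BGL}.

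Neither of the last two arguments applies to $\F$. In $\Aut(X^*)$ one solves equations level by level, and nothing forces the solution to have finitely many states. In the Grigorchuk group one uses the fact that sections of an element get shorter, which fails in $\F$. As far as we know, it was not known whether the commutator width of $\F$ is finite, although we have not found this question recorded in print. We prove:

\begin{Theorem-intro}\label{thm-ore}
Every element of $[\F,\F]$ is a commutator of two elements of $\F$. Moreover $[\F,\F]$ is exactly the set of products of two $\F$-conjugates of the adding machine.
\end{Theorem-intro}

Here the adding machine is the map $\xi\mapsto\xi+1$ on $d$-adic integers. A group word $\omega$ has \textbf{finite width} in $G$ if there is $n$ such that every element of the subgroup generated by the values of $\omega$ is a product of at most $n$ values and inverses of values.

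\begin{Corollary-intro}\label{cor-words}
Every word has finite width in $\F$.
\end{Corollary-intro}

\subsection{Quasimorphisms and the index}

Let $\simple$ be the set of isomorphism classes of finite simple groups, and let $\Q^{(\simple)}$ be the rational vector space with basis $\simple$. In Section \ref{sec-index} we define a homomorphism $\ind:\F\to\Q^{(\simple)}$, the \textbf{index}. For a strongly connected automaton, it compares the composition factors of two permutation groups, one read on the input labels and the other on the output labels.

A \textbf{quasimorphism} is a map $q:G\to\R$ whose \textbf{defect} $\sup|q(gh)-q(g)-q(h)|$ is finite. It is \textbf{homogeneous} if $q(g^n)=nq(g)$ for all $g\in G$ and $n\in\Z$. A homogeneous quasimorphism that is not a homomorphism forces the commutator width to be infinite. Most of our work goes into showing that there are none.

\begin{Theorem-intro}\label{thm-quasi}
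Every homogeneous quasimorphism of $\F$ is equal to $\lambda\circ\ind$ for some $\Q$-linear map $\lambda:\Q^{(\simple)}\to\R$.
\end{Theorem-intro}

For $g\in\F$ and $n\geq0$, let $\sgn_n(g)\in\Z/2$ be the sum of the parities of the permutations of $X$ that $g$ induces at the vertices of level $n$, and let $\sgn(g)=(\sgn_n(g))_{n\geq0}$.

\begin{Theorem-intro}\label{thm-criterion}
Let $g\in\F$.
\begin{enumerate}
\item\label{item-comm} $g$ is a commutator in $\F$ if and only if $\sgn(g)=0$ and $\ind(g)=0$.
\item\label{item-torsion} If $\ind(g)=0$, then $g$ is a product of two elements of $\F$ of finite order. Otherwise it is not a product of any number of them.
\end{enumerate}
Both conditions can be decided from an automaton defining $g$.
\end{Theorem-intro}

By contrast, one cannot decide whether $g$ itself has finite order \cite{Gillibert,BM}.

\subsection{Approach and outline}

The technique of comparing composition factors on the two sides of an isomorphism between finite index subgroups is due to Barnea--Ershov--Le Boudec--Reid--Vannacci--Weigel \cite{BELBRVW}, and Le Boudec showed that it yields a homomorphism on abstract commensurators \cite[\S2]{LB}. A general automaton does not define such an isomorphism, as its transitions are not invertible. In Section \ref{sec-index} we carry out the count in the Suschkewitsch group of the transition monoid, a classical object in the theory of codes \cite{BPR}, and we average the result over the boundary of the tree.

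Section \ref{sec-transient} uses a variant of the Eilenberg swindle to show that, up to a bounded error, a quasimorphism only depends on the recurrent part of an automaton. Section \ref{sec-quasi} contains the proof of Theorem \ref{thm-quasi}. There a quasimorphism is converted into a function on finite groups that is additive on extensions up to a bounded error. Such a function is at bounded distance from a weighted count of composition factors.

Theorems \ref{thm-ore} and \ref{thm-criterion} are proved in Section \ref{sec-comm}. When a quadratic equation is rewritten in terms of the sections at level $k$, its genus increases. This mechanism was used for the Grigorchuk group in \cite{LMU,BGL}. In our situation the genus is proportional to $d^k$, whereas Theorem \ref{thm-quasi} implies that $o(d^k)$ commutators are enough.

\section{The index of a finite-state automorphism}\label{sec-index}

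\subsection{Preliminaries}

The \textbf{section} of $g\in\Aut(X^*)$ at $w\in X^*$ is the automorphism $g|_w$ defined by $g(wv)=g(w)\,g|_w(v)$. One has $(gh)|_w=g|_{h(w)}h|_w$, and $g\in\F$ if and only if $g$ has finitely many sections.

A \textbf{prefix code} is a set of words none of which is a proper prefix of another. If $P$ is a prefix code and a regular language, we let $\iota_P(g)$ be the automorphism that sends $wv$ to $w\,g(v)$ for $w\in P$ and fixes the words with no prefix in $P$. This defines a homomorphism $\iota_P:\F\to\F$. We write $\iota_w$ for $\iota_{\{w\}}$. If $\theta\in\F$ has trivial sections at all words of $P$, then $\theta\iota_P(g)\theta^{-1}=\iota_{\theta(P)}(g)$. In particular the conjugacy class of $\iota_w(g)$ only depends on $g$ and $|w|$.

Let $\Aut_k$ be the finite group of automorphisms whose sections at level $k$ are trivial. Every $g\in\F$ is uniquely written as
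\begin{equation}\label{eq-wreath}
g=\pi\prod_{w\in X^k}\iota_w(g|_w),\qquad \pi\in\Aut_k,
\end{equation}
and the factors $\iota_w(g|_w)$ commute. Thus $\F=\F^{X^k}\rtimes\Aut_k$.

We will freely use that a homogeneous quasimorphism of defect $D$ is invariant under conjugation, additive on commuting elements, zero on elements of finite order, and bounded by $D$ on commutators \cite[\S2.2]{Calegari}. If it is bounded on a subgroup, then it vanishes there.

\subsection{The composition factors of a map}

A \textbf{machine} is a non-empty finite set $V$ with a right action of the free monoid $X^*$. We view it as a directed graph, with an edge labelled $x$ from $v$ to $v\cdot x$. It is \textbf{connected} if every vertex leads to every other one. A \textbf{map} $f:V\to W$ is a function on vertices, together with permutations $f_v\in\Sym(X)$, such that $f(v\cdot x)=f(v)\cdot f_v(x)$. A map to a connected machine is surjective.

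For $v\in V$, we let $\hat f_v\in\F$ be the automorphism that sends the label of a path starting at $v$ to the label of its image. A map to the one-point machine is a \textbf{coloring}; it is the same thing as the output function of an invertible Mealy automaton. The coloring whose permutations are all trivial is denoted by $\varepsilon$.

For a finite group $G$, let $[G]\in\Q^{(\simple)}$ be the sum of its composition factors. By the Jordan--H\"older theorem, $[G]=[K]+[G/K]$ whenever $K$ is normal in $G$.

Let $f:V\to W$ be a map of connected machines. A path from $w$ to $w'$ in $W$ has a unique lift starting at each vertex of $f^{-1}(w)$, so it induces a function $f^{-1}(w)\to f^{-1}(w')$. In particular the monoid of loops at $w$ acts on the right on $f^{-1}(w)$. This action is transitive because $V$ is connected. Let $M$ be a finite quotient of the monoid of loops through which the action factors. Choose an idempotent $e\in M$ such that $G=eMe$ is a group. For instance this holds when $|eMe|$ is minimal, as $e$ is then the only idempotent of $eMe$. The group $G$ acts transitively on $f^{-1}(w)e$.

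\begin{Definition}
We set $j(f)=[G]-[G_v]$, where $G_v$ is the stabilizer of a point $v\in f^{-1}(w)e$.
\end{Definition}

\begin{Lemma}\label{lem-j}
The element $j(f)$ does not depend on the choices of $w,M,e,v$. Moreover:
\begin{enumerate}
\item\label{item-add} $j(f'\circ f)=j(f')+j(f)$ for maps $f:V\to W$ and $f':W\to Y$ of connected machines.
\item\label{item-sync} If all the lifts of some path of $W$ end at the same vertex, then $j(f)=0$.
\item\label{item-galois} If a finite group $H$ acts freely on $V$ and commutes with $X^*$, then the quotient map $f:V\to V/H$ satisfies $j(f)=[H]$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Replacing $M$ by its image in the transformations of $f^{-1}(w)$ divides $G$ and $G_v$ by the same normal subgroup, so we may assume that the action is faithful. Consider two choices $(w,e)$ and $(w',e')$, with groups $G$ and $G'$. Since $W$ is connected, there are functions $a:f^{-1}(w)\to f^{-1}(w')$ and $b:f^{-1}(w')\to f^{-1}(w)$, induced by paths, with $a=eae'$ and $b=e'be$. Then $ab\in G$, and after replacing $b$ by $b(ab)^{-1}$ we have $ab=e$. Now $ba$ is an idempotent of $G'$, so $ba=e'$. Hence $g\mapsto bga$ is an isomorphism $G\to G'$, which is compatible with the bijection $a:f^{-1}(w)e\to f^{-1}(w')e'$. This proves independence.

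(\ref{item-add}). Choose $y\in Y$, and choose $M,e,G,v$ for $f'\circ f$ at $y$. Let $w=f(v)$. The monoid $M$ also acts on $f'^{-1}(y)$, and $we=w$. So $j(f')=[G]-[G_w]$. The loops at $w$ correspond to the loops at $y$ that fix $w$. Hence $j(f)$ can be computed with the stabilizer $M_w$. It contains $e$, and $eM_we=G_w$ is a group. So $j(f)=[G_w]-[G_v]$, and the formula follows.

(\ref{item-sync}). Extend the path to a loop. It acts as a constant function, which we can take as $e$.

(\ref{item-galois}). A fiber can be identified with $H$, and loops then act transitively by right translations.
\end{proof}

\subsection{The homomorphism $\ind:\F\to\Q^{(\simple)}$}

The sections of $h\in\F$ form a machine $V_h$, with $h'\cdot x=h'|_x$. It has a coloring $\alpha$, given by the action of each section on $X$, and $\hat\alpha_h=h$. We say that $h$ is \textbf{recurrent} if $V_h$ is connected, and in that case we set
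\[\delta(h)=j(\alpha)-j(\varepsilon).\]
All the sections of a recurrent element are recurrent and have the same value of $\delta$.

Endow $X^\N$ with the uniform Bernoulli measure, which is $\F$-invariant. In any machine, almost every infinite path eventually enters a connected submachine. So for $g\in\F$ and almost every $\xi\in X^\N$, the sequence $\delta(g|_{\xi_1\cdots\xi_n})$ is defined and constant for large $n$. Call its value $\delta(g,\xi)$, and set
\[\ind(g)=\int\delta(g,\xi)\,d\xi .\]
This is a finite sum whose coefficients are absorption probabilities of a finite Markov chain. So it belongs to $\Q^{(\simple)}$ and can be computed from an automaton defining $g$. Note that $\sum_{w\in X^k}\ind(g|_w)=d^k\,\ind(g)$.

\begin{Proposition}
The map $\ind:\F\to\Q^{(\simple)}$ is a homomorphism.
\end{Proposition}

\begin{proof}
Let $g,h\in\F$. Make $V_g\times V_h$ a machine by $(g',h')\cdot x=(g'|_{h'(x)},h'|_x)$. Let $Z$ be a connected submachine, and let $\alpha$ and $\beta$ be the colorings of $Z$ given at $(g',h')$ by the actions of $h'$ and $g'h'$ on $X$. For $(g',h')\in Z$, the machine $Z$ maps onto $V_{h'}$ and $V_{g'h'}$ with trivial permutations, and onto $V_{g'}$ with the permutations of $\alpha$. So these three elements are recurrent, and Lemma \ref{lem-j} (\ref{item-add}) gives
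\[\delta(h')=j(\alpha)-j(\varepsilon),\qquad\delta(g')=j(\beta)-j(\alpha),\qquad\delta(g'h')=j(\beta)-j(\varepsilon).\]
It follows that $\delta(gh,\xi)=\delta(g,h\xi)+\delta(h,\xi)$ for almost every $\xi$. It remains to integrate.
\end{proof}

\begin{Example}
Identify $X$ with $\Z/d$, and let $h(x_1x_2x_3\cdots)=x_1(x_2-x_1)(x_3-x_2)\cdots$. The state is the last input letter, so $j(\varepsilon)=0$. An output letter translates the state, so $j(\alpha)=[\Z/d]$. Thus $\ind(h)=[\Z/d]$. The element $h^2$ has $\sgn(h^2)=0$, but it is neither a product of commutators nor a product of elements of finite order in $\F$.
\end{Example}

\section{On transient combinations of automata}\label{sec-transient}

\subsection{Polynomials that act injectively}

Let $A=\F/[\F,\F]$, written additively, and let $\bar g$ be the class of $g$. For a regular prefix code $P$, let $\langle P\rangle$ be the endomorphism of $A$ induced by $\iota_P$, and put $t=\langle\{0\}\rangle$. Then $\langle\{w\}\rangle=t^{|w|}$ and $\langle PP'\rangle=\langle P\rangle\langle P'\rangle$. Also $\langle P\sqcup P'\rangle=\langle P\rangle+\langle P'\rangle$ when the disjoint union is a prefix code. The map $g\mapsto\sum_{x}\overline{g|_x}$ is a homomorphism $\F\to A$, and it induces a left inverse of $t$. So $t$ is injective.

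\begin{Lemma}\label{lem-commute}
Let $z\in X^k$ and $N=X^k\setminus\{z\}$. For every regular language $L\subset N^*$ and every $b\in N$, we have $\langle Lbz\rangle=\langle Lz\rangle t^k$.
\end{Lemma}

\begin{proof}
Let $p=bz$ and $p'=zb$. We have to show that $\langle Lp\rangle=\langle Lp'\rangle$. Let $Y=X^{2k}\setminus\{p,p'\}$, so that $N^2\subset Y$. After splitting $L$ in two, we may assume that $L$ is contained in $\Omega=(X^k)^eY^*$ with $e\in\{0,1\}$.

Let $\rho\in\Aut_{2k}$ act in each position $i$ by exchanging the letters $p_i$ and $p'_i$. It exchanges $p$ and $p'$, and hence preserves $Y$. Let $\theta\in\F$ apply $\rho$ to the next $2k$ letters each time the input read so far belongs to $L$, and change nothing else. Then $\theta(\Omega)=\Omega$, and $\theta$ sends the prefix code $(\Omega\setminus L)p\sqcup Lp'$ onto $\Omega p$. Its sections at the words of this code are trivial, since none of them is a prefix of a word of $L$. Therefore
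\[\langle(\Omega\setminus L)p\rangle+\langle Lp'\rangle=\langle\Omega p\rangle=\langle(\Omega\setminus L)p\rangle+\langle Lp\rangle.\qedhere\]
\end{proof}

\begin{Proposition}\label{prop-injective}
Let $f$ be a polynomial with integer coefficients such that $f(0)=1$ and $f$ has no complex root of modulus at most $1/d$. Then $f(t)$ is injective on $A$.
\end{Proposition}

\begin{proof}
Let $m\geq1$ be the degree of $f$, and suppose $f(t)a=0$. The column vector $y=(a,ta,\ldots,t^{m-1}a)$ satisfies $y=tCy$, where $C$ is an integer companion matrix whose eigenvalues are the inverses of the roots of $f$. Since $C$ has spectral radius less than $d$, there is $k$ such that the absolute values in each row of $C^k$ add up to less than $d^k$. Write $C^k=C_+-C_-$ as the difference of its positive and negative parts. Then
\[y'=t^kBy',\qquad\text{where } y'=\begin{pmatrix}y\\-y\end{pmatrix}\text{ and } B=\begin{pmatrix}C_+&C_-\\C_-&C_+\end{pmatrix}.\]

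Take $z$ and $N$ as in Lemma \ref{lem-commute}. The row sums of $B$ are at most $|N|$. So in the directed graph with adjacency matrix $B$, we can label the edges by elements of $N$ in such a way that edges with the same origin have distinct labels. Let $L_{il}\subset N^*$ be the set of labels of paths from $i$ to $l$, and let $J$ be the matrix with entries $\langle L_{il}z\rangle$. Sorting non-empty paths according to their last edge and using Lemma \ref{lem-commute}, we get $J=t^kI+JBt^k$. Applying this to $y'$ gives $Jy'=t^ky'+Jy'$. As $t$ is injective, $y'=0$ and $a=0$.
\end{proof}

\subsection{Transient chains}

A \textbf{chain} is a finite formal rational combination of elements of $\F$, in which the identity element is declared to be zero. We write $\|y\|$ for the sum of the absolute values of the coefficients. Homogeneous quasimorphisms extend linearly to chains, and an integral chain $y$ has a class $\bar y\in A$. Let $\partial$ be the linear operator on chains defined by $\partial g=\sum_{x\in X}g|_x$.

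\begin{Definition}
A chain $y$ is \textbf{transient} if $\|d^{-n}\partial^ny\|\to0$.
\end{Definition}

Let $g\in\F$, and let $p$ be a common multiple of the periods of the connected submachines of $V_g$. By the convergence theorem for finite Markov chains, $d^{-np}\partial^{np}g$ converges to a rational convex combination $g_\infty$ of recurrent elements. The chains $g-g_\infty$ and $d^pg-\partial^pg$ are transient, and $\ind(g)=\delta(g_\infty)$.

The map $\sgn$ factors through $A$, and $\sgn(ta)$ is the sequence $\sgn(a)$ preceded by a zero. Let $\kappa\in A$ be the class of a transposition in $\Aut_1$, and let $A_{\mathrm{fin}}$ be the subgroup generated by the elements $t^n\kappa$. It is killed by $2$, and $\sgn$ is injective on it. By \eqref{eq-wreath}, the difference $\bar g-t^n\overline{\partial^ng}$ lies in the span of $\kappa,\ldots,t^{n-1}\kappa$. It is zero when $\sgn(g)=0$, since its first $n$ signs then vanish.

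\begin{Lemma}\label{lem-transient}
Let $y$ be an integral transient chain. Then $2\bar y=0$. If moreover $\sgn(\bar y)=0$, then $\bar y=0$.
\end{Lemma}

\begin{proof}
The chains $\partial^ny$ generate a free abelian group of finite rank $m$, on which $\partial$ has spectral radius less than $d$. Let $\chi$ be the characteristic polynomial of $\partial$ on this group, and let $f(s)=s^m\chi(1/s)$. Modulo $A_{\mathrm{fin}}$ we have $f(t)\bar y\equiv t^m\,\overline{\chi(\partial)y}=0$. So $f(t)(2\bar y)=0$, and $f(t)\bar y=0$ if $\sgn(\bar y)=0$. We conclude with Proposition \ref{prop-injective}.
\end{proof}

\begin{Proposition}\label{prop-torsion-free}
If $\sgn(g)=0$ and $\bar g$ has finite order, then $g\in[\F,\F]$.
\end{Proposition}

\begin{proof}
Suppose $\ell\bar g=0$ with $\ell\geq1$. Choose $p$ as above with $d^p>\ell$, and let $y=d^pg-\partial^pg$. We have $t^p\bar y=(d^pt^p-1)\bar g$. This shows that $\sgn(\bar y)=0$, so $\bar y=0$ by Lemma \ref{lem-transient}. Hence $\bar g$ is killed by $1-(d^p-\ell)t^p$, which is injective by Proposition \ref{prop-injective}.
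\end{proof}

\begin{Proposition}\label{prop-transient}
If $q$ is a homogeneous quasimorphism of $\F$ of defect $D$ and $y$ is a transient chain, then $|q(y)|\leq D\|y\|$.
\end{Proposition}

\begin{proof}
The map $q_n=q\circ\iota_{X^n}$ is a homogeneous quasimorphism of defect at most $D$, and $q\circ\iota_w=d^{-n}q_n$ for every $w\in X^n$. So \eqref{eq-wreath} gives
\[|q(y)-q_n(d^{-n}\partial^ny)|\leq D\|y\|.\]
Let $Y$ be the finite-dimensional space spanned by the chains $\partial^ny$, and let $y'\in Y$. Then $y'$ is transient. By Lemma \ref{lem-transient}, a non-zero multiple of $y'$ has the form $\sum_{i=1}^r\pm g_i$, where $\prod g_i^{\pm1}$ is a product of a certain number $s$ of commutators. On that multiple, every $q_n$ is bounded by $(r+2s)D$. Hence the restrictions of the $q_n$ to $Y$ form a bounded family of linear maps, and $q_n(d^{-n}\partial^ny)\to0$.
\end{proof}

\section{On the quasimorphisms of the group of finite automata}\label{sec-quasi}

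\subsection{Automata with a reset word}

Fix $m\geq1$, let $U=X^m$, and fix $z\in U$. We cut words into \textbf{blocks} $x_1u_1,\,x_2u_2,\ldots$ with $x_i,u_i\in X^m$. We call the $x_i$ the \textbf{data} and the $u_i$ the \textbf{controls}. An automorphism \textbf{preserves controls} if it only changes letters that belong to the data. A \textbf{reset word} is a non-empty sequence of blocks whose last control is $z$. This subsection is devoted to the following result.

\begin{Proposition}\label{prop-reset}
Suppose that $g\in\F$ preserves controls and has the same section at all reset words. Then $q(g)=0$ for every homogeneous quasimorphism $q$ of $\F$.
\end{Proposition}

Let $K$ be the subgroup of $\F$ consisting of the elements that preserve controls and have trivial section at all reset words. Every $k\in K$ is a transient chain. By Proposition \ref{prop-transient}, every homogeneous quasimorphism of $\F$ is bounded on $K$, and hence vanishes on $K$.

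\begin{Definition}
A \textbf{schedule} is a regular language $E\subset U^*$ with the following property: if $w\in E$, $ww'\in E$ and $w'$ is non-empty, then the letter $z$ occurs in $w'$.
\end{Definition}

For a schedule $E$ and $k\in K$, define $k^E\in\F$ as follows. Each time the sequence of controls $u_1\cdots u_i$ read so far belongs to $E$, apply $k$ to the stretch of blocks that goes from block $i+1$ up to and including the next block with control $z$. These stretches are disjoint, and nothing else is changed. The map $k\mapsto k^E$ is a homomorphism. Fix $q$, and let $\Phi(E)$ be the homogeneous quasimorphism $k\mapsto q(k^E)$ of $K$. It has the following two properties.
\begin{itemize}
\item[(a)] If a schedule is a disjoint union $E\sqcup E'$ of regular languages, then $\Phi(E\sqcup E')=\Phi(E)+\Phi(E')$.
\item[(b)] Let $\theta\in\F$, acting on $U^*\subset X^*$. Suppose $\theta(ww')=\theta(w)w'$ for all $w\in E$ and $w'\in(U\setminus\{z\})^*U$. Then $\theta(E)$ is a schedule and $\Phi(\theta(E))=\Phi(E)$.
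\end{itemize}
Indeed, in (a) the elements $k^E$ and $k^{E'}$ commute and their product is $k^{E\sqcup E'}$. In (b), the automorphism that applies $\theta$ to the sequence of controls and fixes the data leaves unchanged the stretches on which $k^E$ operates. So it conjugates $k^E$ to $k^{\theta(E)}$.

\begin{Lemma}\label{lem-schedules}
If $p,p'\in U^2$ both contain the letter $z$, then $\Phi(U^*p)=\Phi(U^*p')$.
\end{Lemma}

\begin{proof}
Both languages are schedules, and we may assume $p\neq p'$. By (a) it is enough to show that $\Phi(\Omega p)=\Phi(\Omega p')$ for $\Omega=U^e(U^2)^*$ and $e\in\{0,1\}$. We read a word of $\Omega$, after its first $e$ letters, as a sequence of pairs, and we call a pair a \emph{stop} if it contains $z$. Partition $\Omega$ into four regular languages, according to the parity of the number of stops and to whether or not there is a last stop equal to $p$. It suffices to prove that $\Phi(Lp)=\Phi(Lp')$ for each part $L$. After exchanging $p$ and $p'$ if necessary, we know two things about $L$: the parity of the number of stops is constant on $L$, and no word of $L$ has last stop $p$.

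Choose $\rho\in\Aut_{2m}$ with $\rho(p')=p$. Let $\theta\in\F$ apply $\rho$ to the next pair each time the input read so far belongs to $L$, and change nothing else. If $w\in(\Omega\setminus L)p$ is followed by pairs that are not stops, the resulting word has last stop $p$, so it is not in $L$. If $w\in Lp'$ is followed by such pairs, the resulting word has the wrong parity, so again it is not in $L$. Hence (b) applies to $\theta$ and each of the two schedules $(\Omega\setminus L)p$ and $Lp'$. Their images are $\theta(\Omega\setminus L)p$ and $\theta(L)p$, which partition $\Omega p$. Thus
\[\Phi((\Omega\setminus L)p)+\Phi(Lp')=\Phi(\Omega p)=\Phi((\Omega\setminus L)p)+\Phi(Lp).\qedhere\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-reset}]
We first show that $\psi=\Phi(U^*z)$ is zero. The language $U^*z$ is the disjoint union of $\{z\}$ and of the languages $U^*uz$ with $u\in U$. We have $\Phi(\{z\})=0$, because $k^{\{z\}}=\iota_{X^mz}(k)$ and $q\circ\iota_{X^mz}$ vanishes on $K$. So Lemma \ref{lem-schedules} gives $\Phi(U^*zu)=d^{-m}\psi$ for every $u\in U$.

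Let $k\in K$ and $u\neq z$. The elements $\iota_{xu}(k)$ with $x\in X^m$ belong to $K$, commute, and are conjugate under $\Aut_m\leq K$. Their product $k'$ satisfies $(k')^{U^*z}=k^{U^*zu}$. Hence $\psi(\iota_{xu}(k))=d^{-2m}\psi(k)$. Now \eqref{eq-wreath} at level $2m$ gives
\[\Big|\psi(k)-d^{-2m}\sum_{x\in X^m}\sum_{u\neq z}\psi(k|_{xu})\Big|\leq D,\]
where $D$ is the defect of $q$. Let $\mu$ be the maximum of $|\psi|$ on the finitely many sections of $k$ at sequences of blocks. Then $\mu\leq D+(1-d^{-m})\mu$, so $\mu\leq d^mD$. Thus $\psi$ is bounded on $K$, and $\psi=0$.

Let $h$ be the common section of $g$ at reset words. Let $k_1,k_2\in K$ be the elements that act as $g$ and $h$ respectively up to the first control $z$, and trivially afterwards. Then $g$ is the product of the commuting elements $k_1$ and $k_2^{U^*z}$. So $q(g)=q(k_1)+\psi(k_2)=0$.
\end{proof}

\subsection{Periodic machines}

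A \textbf{periodic machine} $V$ is a sequence $(V_i)_{i\in\Z}$ of non-empty finite sets, called layers, with transitions $V_i\times X\to V_{i+1}$, all of which are periodic in $i$. It is \textbf{primitive} if there is $n$ such that, for all $i$, every vertex of $V_i$ leads to every vertex of $V_{i+n}$. Maps, colorings and the elements $\hat f_v\in\F$ are defined as before. Maps, submachines and group actions must preserve layers and be periodic, possibly with a larger period.

If $N$ is a period of $V$, identifying $V_i$ with $V_{i+N}$ gives a machine $V/N$, which is connected when $V$ is primitive. Conversely the cyclic classes of a connected machine form a primitive periodic machine. Applying this to a connected submachine of $V/N$, we see that every periodic machine has a primitive submachine. Two primitive submachines that share a vertex agree in all large layers, so they are equal.

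For a map $f:V\to W$ of primitive machines, we let $j(f)$ be the value of $j$ on the induced map $V/N\to W/N$. This does not depend on the period $N$. Indeed $V/rN\to V/N$ and $W/rN\to W/N$ are both quotients by free actions of $\Z/r$, and we can apply Lemma \ref{lem-j}.

The map $f$ is \textbf{synchronizing} if all the lifts of some path of $W$ end at the same vertex. Any path containing that path has the same property, so such paths can be chosen to start at any vertex and to have any sufficiently large length. It follows that a composition of synchronizing maps is synchronizing. For a finite group $G$, a \textbf{$G$-machine} is a primitive machine with a free action of $G$ that commutes with the transitions.

\begin{Lemma}\label{lem-existence}
Every primitive machine has a synchronizing coloring. For every finite group $G$, there exists a $G$-machine.
\end{Lemma}

\begin{proof}
Let $m$ be a large multiple of the period of $V$, and let $v_*\in V_m$. For $0\leq i<m$ and each $v\in V_i$ that leads to $v_*$, choose a letter $x$ such that $v\cdot x$ leads to or equals $v_*$, and choose $\sigma_v\in\Sym(X)$ with $\sigma_v(x)=0$. Choose the other permutations arbitrarily and extend with period $m$. All the paths from $V_0$ with color $0^m$ end at $v_*$.

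For the second statement, let $(s_i)$ be a periodic enumeration of $G$. Take $V_i=G$, with $v\cdot0=v$ and $v\cdot x=vs_i$ for $x\neq0$, and let $G$ act by left translations.
\end{proof}

The next two lemmas are periodic, one-sided counterparts of constructions of Adler--Kitchens--Marcus for shifts of finite type \cite{AKM1,AKM2}.

\begin{Lemma}\label{lem-coupling}
Let $V$ and $V'$ be $G$-machines. There exist a $G$-machine $Z$ and $G$-equivariant synchronizing maps $Z\to V$ and $Z\to V'$. The induced maps $Z/G\to V/G$ and $Z/G\to V'/G$ are synchronizing as well.
\end{Lemma}

\begin{proof}
Let $m$ be a large multiple of the periods. We define a machine of period $2m$ with layers $V_i\times V'_i$ by $(v,v')\cdot x=(v\cdot x,\,v'\cdot\rho_{v,v'}(x))$, for permutations $\rho_{v,v'}$ chosen as follows.

Fix $v_0\in V_0$ and $v'_*\in V'_m$. Let $0\leq i<m$, let $v=v_0\cdot0^i$, and let $v'\in V'_i$ lead to $v'_*$. We require that $v'\cdot\rho_{v,v'}(0)$ leads to or equals $v'_*$. Symmetrically, fix $v'_m\in V'_m$ and $v_*\in V_{2m}$. Let $m\leq i<2m$, let $v'=v'_m\cdot0^{i-m}$, and let $v\in V_i$ lead to $v_*$. We require that $v\cdot\rho_{v,v'}^{-1}(0)$ leads to or equals $v_*$. Since the actions are free, the pairs involved lie in distinct orbits of the diagonal action of $G$. So the family $(\rho_{v,v'})$ can be chosen $G$-invariant.

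The two projections are equivariant maps, the second one with permutations $\rho_{v,v'}$. All the lifts of the path of $V$ with origin $v_0$ and label $0^m$ end at $(v_0\cdot0^m,v'_*)$. A primitive submachine $Z$ surjects onto $V$, so it contains this vertex. Hence $Z$ is unique, and therefore $G$-invariant. The map $Z\to V$ is synchronizing, and so is $Z\to V'$ by the second requirement. Finally, since the actions are free, the lifts to $Z/G$ of the image of a path of $V$ or $V'$ are the images of its lifts to $Z$. This gives the last assertion.
\end{proof}

\begin{Lemma}\label{lem-closure}
Let $f:V\to W$ be a map of primitive machines. There exist finite groups $H\leq G$, a $G$-machine $Z$, and synchronizing maps $Z/H\to V$ and $Z/G\to W$, such that the compositions $Z\to Z/H\to V\to W$ and $Z\to Z/G\to W$ are equal. In particular $j(f)=[G]-[H]$.
\end{Lemma}

\begin{proof}
Relabelling each edge of $V$ by the label of its image gives an isomorphic machine, and isomorphisms are synchronizing. So we may assume that all the permutations $f_v$ are trivial. Let $r$ be the least cardinality of a set $f^{-1}(w)\cdot u$, where $w$ is a vertex of $W$ and $u\in X^*$. The $r$-tuples that enumerate such a set of cardinality $r$ form a periodic machine, on which $\Sym(r)$ acts freely by permuting coordinates. Let $Z$ be a primitive submachine, let $G$ be its stabilizer in $\Sym(r)$, and let $H$ be the stabilizer of the index $1$ in $G$.

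If two tuples of $Z$ enumerate the same set, then the permutation sending one to the other sends $Z$ to a primitive submachine that meets $Z$. So this permutation belongs to $G$. It belongs to $H$ if in addition the two tuples have the same first coordinate.

The first coordinate defines maps $Z/H\to V$ and $Z/G\to W$ with the required compatibility. Choose $w,u$ with $|f^{-1}(w)\cdot u|=r$. For every tuple of $Z$ above $w$, its image under $u$ enumerates $f^{-1}(w)\cdot u$. By the previous paragraph, both maps are synchronizing. The formula for $j(f)$ follows from Lemma \ref{lem-j}.
\end{proof}

\subsection{Proof of Theorem \ref{thm-quasi}}

Let $q$ be a homogeneous quasimorphism of $\F$ of defect $D$. We write $a\approx b$ if $|a-b|$ is at most an absolute constant times $D$. In Steps \ref{step-sync}--\ref{step-stable}, all machines are periodic and primitive.

Let $f:V\to W$ be a map. For $v,v'\in V_0$, the chain $\hat f_v-\hat f_{v'}$ is transient because $V$ is primitive. So $q(\hat f_v)\approx q(\hat f_{v'})$ by Proposition \ref{prop-transient}. Let $q(f)$ be the largest of these numbers. Then $q(f'\circ f)\approx q(f')+q(f)$.

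\begin{Step}\label{step-sync}
If $\alpha$ and $\beta$ are synchronizing colorings of $V$, then $q(\alpha)\approx q(\beta)$.
\end{Step}

\begin{proof}
Let $m$ be a large common multiple of the periods. There is $z_\alpha\in X^m$ such that all the paths from $V_0$ with $\alpha$-color $z_\alpha$ have the same endpoint, and there is a similar word $z_\beta\in X^m$ for $\beta$. Let $\gamma$ be the coloring of period $2m$ that equals $\beta$ on the layers $0,\ldots,m-1$ and $\alpha$ on the layers $m,\ldots,2m-1$. For $v\in V_0$, put $g_1=\hat\gamma_v\hat\alpha_v^{-1}$ and $g_2=\hat\beta_v\hat\gamma_v^{-1}$.

The element $g_1$ satisfies the hypothesis of Proposition \ref{prop-reset} with $z=z_\alpha$, so $q(g_1)=0$. The element $g_2$ fixes $X^m$, and each of its sections at level $m$ satisfies the hypothesis with $z=z_\beta$. Applying the proposition to the quasimorphisms $q\circ\iota_w$ with $w\in X^m$, we get $q(g_2)=0$. Therefore $q(\hat\beta_v\hat\alpha_v^{-1})=q(g_2g_1)\approx0$.
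\end{proof}

Using Lemma \ref{lem-existence}, fix a synchronizing coloring $\sigma_V$ of each machine $V$. For a map $f:V\to W$, set
\[c(f)=q(f)+q(\sigma_W)-q(\sigma_V).\]
We have $c(f'\circ f)\approx c(f')+c(f)$. If $f$ is synchronizing, then so is $\sigma_W\circ f$, and Step \ref{step-sync} gives $c(f)\approx0$.

\begin{Step}\label{step-groups}
There is a function $c$ on isomorphism classes of finite groups such that $c(V\to V/G)\approx c(G)$ for every $G$-machine $V$. It satisfies $c(G)\approx c(H)+c(G/H)$ for every normal subgroup $H$ of $G$.
\end{Step}

\begin{proof}
With the notation of Lemma \ref{lem-coupling}, the compositions $Z\to V\to V/G$ and $Z\to Z/G\to V/G$ are equal. So $c(V\to V/G)\approx c(Z\to Z/G)$, and the same holds for $V'$. We can therefore define $c(G)$ using any one $G$-machine. For the second assertion, factor $V\to V/G$ through $V/H$, and note that $V$ is an $H$-machine and $V/H$ is a $G/H$-machine.
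\end{proof}

\begin{Step}\label{step-stable}
There is a $\Q$-linear map $\lambda:\Q^{(\simple)}\to\R$ such that $c(f)\approx\lambda(j(f))$ for every map $f$.
\end{Step}

\begin{proof}
By Step \ref{step-groups}, direct powers satisfy $c(G^{n+n'})\approx c(G^n)+c(G^{n'})$. So the limit $c_\infty(G)=\lim c(G^n)/n$ exists, and $c_\infty(G)\approx c(G)$. For $H$ normal in $G$, we have $c(G^n)\approx c(H^n)+c((G/H)^n)$. Dividing by $n$ gives the exact equality $c_\infty(G)=c_\infty(H)+c_\infty(G/H)$. Hence $c_\infty(G)=\lambda([G])$, where $\lambda(S)=c_\infty(S)$ for $S\in\simple$. Now let $f$ be any map, and take $G,H$ as in Lemma \ref{lem-closure}. Then $c(f)\approx c(G)-c(H)\approx\lambda([G]-[H])=\lambda(j(f))$.
\end{proof}

\begin{Step}
We have $q=\lambda\circ\ind$.
\end{Step}

\begin{proof}
Let $h$ be recurrent, and let $V$ be the primitive machine formed by the cyclic classes of $V_h$, with $h\in V_0$. The colorings $\alpha$ and $\varepsilon$ of $V_h$ define colorings of $V$. In passing from $V_h$ to $V$, both $j(\alpha)$ and $j(\varepsilon)$ decrease by $[\Z/p]$, where $p$ is the period of $V_h$. So their difference is still $\delta(h)$. As $q(\varepsilon)=0$, Step \ref{step-stable} gives
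\[q(h)\approx q(\alpha)=c(\alpha)-c(\varepsilon)\approx\lambda(\delta(h)).\]
Now let $g\in\F$. The chain $g-g_\infty$ is transient and has norm at most $2$, and $g_\infty$ is a convex combination of recurrent elements. By Proposition \ref{prop-transient},
\[q(g)\approx q(g_\infty)\approx\lambda(\delta(g_\infty))=\lambda(\ind(g)).\]
So $q-\lambda\circ\ind$ is bounded and homogeneous, and hence zero.
\end{proof}

\section{Commutators and elements of finite order}\label{sec-comm}

\subsection{Preliminaries}

We use the following consequence of Bavard's duality theorem \cite{Bavard}, \cite[Theorem 2.70]{Calegari}: if every homogeneous quasimorphism of a group $G$ is a homomorphism, then $\cl(h^n)/n\to0$ for all $h\in[G,G]$. By Theorem \ref{thm-quasi}, this applies to $\F$.

\begin{Lemma}\label{lem-sublinear}
Let $S\subset\F$ be finite and let $\eta>0$. There is $C$ such that $\cl(g)\leq\eta n+C$ whenever $g\in[\F,\F]$ is a product of $n$ elements of $S$.
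\end{Lemma}

\begin{proof}
Fix an integer $\ell\geq2/\eta$, and let $T$ be the set of products of at most $\ell$ elements of $S$. Consider the monoid of those $\nu\in\N^T$ such that $\sum\nu_b\bar b=0$ in $A$. By Dickson's lemma it has finitely many minimal non-zero elements, and these generate it. For each of them, multiply the elements of $T$ with the given multiplicities, in some order. This gives $h_1,\ldots,h_s\in[\F,\F]$. There is $C_0$ such that $\cl(h_i^a)\leq a+C_0$ for all $i$ and all $a\geq0$.

Write $g$ as a product of $n'\leq n/\ell+1$ elements of $T$. These factors can be reordered so as to give $h_1^{a_1}\cdots h_s^{a_s}$ with $\sum a_i\leq n'$. Moving one factor of a product to another place multiplies the product by a commutator. So $\cl(g)\leq2n'+sC_0$.
\end{proof}

Let $g\in\F$ and $k\geq1$. To a cycle of $g$ on $X^k$, of length $\ell$ and containing $w$, one associates the \textbf{cycle product} $(g^\ell)|_w$. It is the product of the sections of $g$ along the cycle, and its conjugacy class does not depend on $w$. As in any permutational wreath product, two elements with the same image in $\Aut_k$ and conjugate cycle products on each cycle are conjugate under $\F^{X^k}$.

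The same fact for $\Aut_k=\Sym(X)^{X^{k-1}}\rtimes\Aut_{k-1}$ shows by induction that the elements of $\Aut_k$ that are transitive on $X^k$ are all conjugate. The adding machine $\tau$ is transitive on $X^k$, with cycle product $\tau$. So an element of $\F$ that is transitive on $X^k$, and whose cycle product is conjugate to $\tau$, is itself conjugate to $\tau$.

The next lemma, in the case of trivial signs, is the finite version of \cite[Theorem 5]{DGN}.

\begin{Lemma}\label{lem-top}
For every $\pi\in\Aut_k$ there is $\beta\in\Aut_k$, with at most $k+1$ cycles on $X^k$, such that $\pi\beta$ is transitive on $X^k$. If $\sgn(\pi)=0$, then $\beta$ can be chosen transitive.
\end{Lemma}

\begin{proof}
Every even permutation of $X$ is a product of two $d$-cycles \cite{Bertram}. So if $\rho\in\Sym(X)$ is even, there is a $d$-cycle $b$ such that $\rho b$ is a $d$-cycle. If $\rho$ is odd, the same holds with $b$ the product of a transposition and a $d$-cycle, and then $b$ has two cycles.

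We argue by induction, the case $k=0$ being trivial. Let $\beta'\in\Aut_{k-1}$ be a solution for the image of $\pi$. Pick one vertex in each cycle of $\beta'$ on $X^{k-1}$. Extend $\beta'$ to $\beta$ by placing a permutation $b$ at one of these vertices $w$, a $d$-cycle at the other ones, and the identity elsewhere. The cycle product of $\pi\beta$ at $w$ is $\rho b$, with $\rho$ independent of $b$. Choose $b$ as above. Then $\pi\beta$ is transitive, and $\beta$ has at most one more cycle than $\beta'$. If $\beta'$ is transitive and $\sgn_{k-1}(\pi)=0$, then $\rho$ is even and $\beta$ is transitive.
\end{proof}

\begin{Lemma}\label{lem-genus}
Let $g\in\F$ have image $\pi\in\Aut_k$ and cycle products $c_1,\ldots,c_r$. Let $\beta\in\Aut_k$ have $s$ cycles on $X^k$, and suppose that $\pi\beta$ is transitive. Let $a,b_1,\ldots,b_s\in\F$ be such that $c_1\cdots c_r\,b_1\cdots b_s\,a^{-1}$ is a product of at most
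\[\gamma=\tfrac12(d^k+1-r-s)\]
commutators. Then there is $h\in\F$ with image $\beta$, whose cycle products are conjugate to $b_1,\ldots,b_s$, and such that the cycle product of $gh$ is conjugate to $a$.
\end{Lemma}

\begin{proof}
View the free group $\Pi=\langle x,y\rangle$ as the fundamental group of a pair of pants, with boundary loops $x$, $y$ and $(xy)^{-1}$. It acts transitively on $X^k$ via $x\mapsto\pi$ and $y\mapsto\beta$. The stabilizer $\Pi_0$ of a word $w_0$ is the fundamental group of a connected oriented surface of Euler characteristic $-d^k$. The boundary components correspond to the cycles of $\pi$, $\beta$ and $(\pi\beta)^{-1}$, so there are $r+s+1$ of them, and the genus is $\gamma$. Hence
\[\Pi_0=\Big\langle x_i,y_i,z_1,\ldots,z_{r+s+1}\ \Big|\ z_1\cdots z_{r+s+1}=\prod_{i=1}^\gamma[x_i,y_i]\Big\rangle,\]
where the $z_l$ represent the boundary components, in any order we wish. By hypothesis there is a homomorphism $\phi_0:\Pi_0\to\F$ that sends them to $c_1,\ldots,c_r,b_1,\ldots,b_s,a^{-1}$.

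For $w\in X^k$, choose $n_w\in\Pi$ with $n_w(w_0)=w$. Let $\phi(u)\in\F$ be the element that acts as $u\in\Pi$ on $X^k$ and has section $\phi_0(n_{u(w)}^{-1}\,u\,n_w)$ at $w$. Then $\phi:\Pi\to\F$ is a homomorphism. The cycle products of $\phi(x)$, $\phi(y)$ and $\phi(xy)^{-1}$ are conjugate to the images under $\phi_0$ of the corresponding boundary loops. In particular $\phi(x)$ is conjugate to $g$ under $\F^{X^k}$. After conjugating $\phi$ we have $\phi(x)=g$, and we take $h=\phi(y)$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm-ore} and \ref{thm-criterion}}

Let $g\in\F$ be non-trivial. It moves a vertex at some level $k_0$, so it moves at least $d^{k-k_0}$ vertices at each level $k\geq k_0$. It thus has $r\leq d^k-\frac12d^{k-k_0}$ cycles on $X^k$. If $\beta$ is given by Lemma \ref{lem-top}, the number $\gamma$ in Lemma \ref{lem-genus} satisfies
\begin{equation}\label{eq-genus}
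\gamma\geq\tfrac14d^{k-k_0}-\tfrac12k.
\end{equation}
On the other hand $c=c_1\cdots c_r$ is a product of the $d^k$ sections of $g$ at level $k$, and these belong to a finite set that does not depend on $k$.

\begin{proof}[Proof of Theorem \ref{thm-ore}]
The automorphism that applies $x\mapsto d-1-x$ to every letter conjugates $\tau$ to $\tau^{-1}$. So a product of two conjugates of $\tau$ is the same thing as an element $h'h^{-1}$ with $h,h'$ conjugate to $\tau$. Such an element is a commutator.

Conversely let $g\in[\F,\F]$. We may assume $g\neq1$. We have $\sgn(g)=0$, so we can choose $\beta$ transitive. Also $c\in[\F,\F]$, because $g\mapsto\overline{\partial^kg}$ is a homomorphism $\F\to A$. By Lemma \ref{lem-sublinear}, $\cl(c)=o(d^k)$. So \eqref{eq-genus} shows that $\cl(c)\leq\gamma$ for large $k$. Apply Lemma \ref{lem-genus} with $a=b_1=\tau$. The elements $h$ and $gh$ are transitive on $X^k$, with cycle products conjugate to $\tau$. So both are conjugate to $\tau$, and $g=(gh)h^{-1}$.
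\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-criterion}]
(\ref{item-comm}). The conditions are clearly necessary. If $\ind(g)=0$, then every homomorphism $\F\to\R$ vanishes on $g$ by Theorem \ref{thm-quasi}, so $\bar g$ has finite order. If moreover $\sgn(g)=0$, then $g\in[\F,\F]$ by Proposition \ref{prop-torsion-free}, and $g$ is a commutator by Theorem \ref{thm-ore}.

(\ref{item-torsion}). Elements of finite order have index zero, which gives the second assertion. Suppose that $\ind(g)=0$ and $g\neq1$. The reductions modulo $2$ of the chains $\partial^ng$ form an orbit of a self-map of a finite set, so $\sgn(g)$ is eventually periodic. Let $\sigma\in\Aut_1$ be a transposition. Given $k$, put $b_1=\sigma$ if $\sgn_k(g)=1$ and $b_1=1$ otherwise. Put $b_2=\cdots=b_s=1$, and let $a=\iota_P(\sigma)$, where
\[P=\{0^{n-1}1:\ n\geq1,\ \sgn_{k+n}(g)=1\}.\]
The set $P$ is a regular prefix code, and only finitely many such sets occur as $k$ varies. The element $cb_1a^{-1}$ has trivial signs and index $d^k\ind(g)=0$, so it belongs to $[\F,\F]$. By (\ref{item-comm}) it is a commutator, and $\gamma\geq1$ for large $k$ by \eqref{eq-genus}. Lemma \ref{lem-genus} provides $h$ such that all the cycle products of $h$ and $gh$ have finite order. Then $h$ and $gh$ have finite order, and $g=(gh)h^{-1}$.

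Finally, both $\ind(g)$ and the eventually periodic sequence $\sgn(g)$ can be computed from an automaton defining $g$.
\end{proof}

\subsection{Further questions}

Theorem \ref{thm-quasi} says that the comparison map $H^2_b(\F;\R)\to H^2(\F;\R)$ is injective. Our arguments give no information on its image.

\begin{Question}
Is $H^2_b(\F;\R)$ trivial?
\end{Question}

The two elements constructed in Theorem \ref{thm-criterion} (\ref{item-torsion}) have large order.

\begin{Question}
What is the least $n$, if any, such that every element of index zero is a product of $n$ involutions of $\F$?
\end{Question}

\subsection{Consequences of Theorem \ref{thm-ore}}

We use the theorem of Roman'kov that every word has finite width in a virtually polycyclic group \cite{Romankov}; see also \cite[Chapter 2]{Segal}.

\begin{proof}[Proof of Corollary \ref{cor-words}]
Let $\omega$ be a word in $\ell$ variables. We may assume that it has a non-trivial value $h$. Choose $w$ with $h(w)\neq w$, and let $k=|w|$. The subgroup $h\iota_w(\F)h^{-1}$ commutes with $\iota_w(\F)$. So, with the convention $[x,y]=xyx^{-1}y^{-1}$, for $a,b\in\F$ we have
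\[\iota_w([a,b])=[[\iota_w(a),h],\iota_w(b)].\]
The right-hand side is a product of four conjugates of $h^{\pm1}$. By Theorem \ref{thm-ore}, every element of the normal subgroup $N=[\F,\F]^{X^k}$ is therefore a product of $4d^k$ values of $\omega$ and inverses of values.

It remains to see that $\omega$ has finite width in $G=\F/N$. This group has the abelian normal subgroup $B=A^{X^k}$ of finite index. Write $G=BH$ with $H$ finitely generated. For $\mathbf h\in H^\ell$, the map $\mathbf b\mapsto\omega(\mathbf b\mathbf h)\omega(\mathbf h)^{-1}$ is a homomorphism $B^\ell\to B$ that only depends on $\mathbf h$ modulo $B$. Let $B_0$ be the product of the images of these finitely many homomorphisms. It is normal in $G$, and its elements are products of boundedly many values and inverses of values. The verbal subgroup of $G$ is $\omega(G)=B_0\,\omega(H)$. Since $H$ is finitely generated and virtually abelian, $\omega$ has finite width in $H$, and hence in $G$.
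\end{proof}

\end{document}
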